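\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\d{{\partial}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}
\def\dd{{\mathrm d}}
\def\<{{\langle}}
\def\>{{\rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak limits of von Neumann's scheme]{Failure of von Neumann's
conjecture on the weak limit of his shock scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the centered Lagrangian scheme introduced by von Neumann in 1944
for one-dimensional gas dynamics, and the particle chain which it discretizes.
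Von Neumann conjectured that the oscillations appearing behind a shock
represent heat, and that the scheme converges weakly to the correct flow. Lax
conjectured that the weak limit violates the conservation of energy. For a
polytropic gas with exponent $\gamma\ne3$, we prove that von Neumann's
conjecture fails for every flow containing a shock, at every Courant number,
and without assuming uniform bounds on the numerical solution. A virial
identity and two convexity inequalities impose on all weak limits an equation
of state which differs from that of the gas. For the periodic chain, the
resulting error in the total energy is comparable to the total heat.
\end{abstract}

\maketitle

\section{Introduction}

We consider the equations of a polytropic gas with exponent $\gamma>1$, in the
Lagrangian mass coordinate:
\begin{equation}\label{eq:gas}
\d_tv-\d_xu=0,\qquad \d_tu+\d_xP=0,\qquad \d_tE+\d_x(Pu)=0.
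\end{equation}
Here $v>0$ is the specific volume, $u$ the velocity, $P$ the pressure, and
\begin{equation}\label{eq:E}
E=\frac{u^2}2+\frac{Pv}{\gamma-1}.
\end{equation}
In a smooth flow, $Pv^\gamma=A(x)$ does not depend on time. Von Neumann's
scheme, with mesh size $h>0$ and time step $\tau$, is
\begin{equation}\label{eq:scheme}
\begin{gathered}
\frac{X_j^{n+1}-2X_j^n+X_j^{n-1}}{\tau^2}+\frac{p_j^n-p_{j-1}^n}h=0,\qquad
p_j^n=A_j(v_j^n)^{-\gamma},\\
v_j^n=\frac{X_{j+1}^n-X_j^n}h>0,\qquad u_j^n=\frac{X_j^{n+1}-X_j^n}\tau ,
\end{gathered}
\end{equation}
with given $A_j>0$. We allow $\tau=0$, meaning that differences in time are
replaced by derivatives. Then \eqref{eq:scheme} is Newton's law for a chain of
Fermi--Pasta--Ulam--Tsingou type. We denote by $X^h,v^h,u^h,p^h,A^h$ the
functions taking the above values on $[n\tau,(n+1)\tau)\times[jh,(j+1)h)$ (when
$\tau=0$ they are step functions of $x$ only), and we set
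\[
e^h=\frac{p^hv^h}{\gamma-1},\qquad E^h=\frac{(u^h)^2}2+e^h .
\]
Our aim is to decide whether weak limits of \eqref{eq:scheme} solve
\eqref{eq:gas} once shocks have formed.

\subsection{Context}
In the computations reported in \cite{vN44}, the velocity oscillates at the
scale of the mesh behind each shock. Von Neumann's conjecture, in the form
discussed by Lax \cite{Lax86} and by Hou and Lax \cite{HL91}, is that the
energy of these oscillations is the heat produced by the shock, and that the
weak limit of the scheme is the discontinuous solution of the equations of gas
dynamics:
\begin{equation}\label{eq:conj}
(v^h,u^h,p^h,E^h)\rightharpoonup(v,u,P,E)\qquad\text{as }h\to0 .
\end{equation}
In practice, the oscillations were soon removed by artificial viscosity
\cite{vNR50}. Guided by the zero dispersion limit of the Korteweg--de Vries
equation \cite{LL83}, Lax conjectured instead that the weak limits exist but do
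not satisfy the conservation of energy. Numerical evidence against
\eqref{eq:conj} was given in \cite{HL91}.

For integrable lattices, the oscillations can be computed, and the limit can be
read from them; see \cite{GL88,HFM81,VDO91}. No such description is available
for \eqref{eq:scheme}. For general convex chains, convergence is known as long
as the flow is smooth \cite{BLL12}. Blanc and Josien \cite{BJ17} proved that if
the distances between particles remain bounded, then the chain does not
converge to a shock wave of the \emph{isentropic} system; see also
\cite{HR10}. Shocks of that system dissipate energy, while the chain conserves
it. This obstruction disappears for \eqref{eq:gas}, whose solutions conserve
the same three quantities as the chain.

One may also object to \eqref{eq:conj} that the thermodynamics of a chain need
not be that of the gas. This can be made precise if the oscillations are
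assumed to be modulated traveling waves \cite{DHM06}, or local Gibbs states
(see e.g.\ \cite{CD26}). Neither assumption has been justified behind a shock
for \eqref{eq:scheme}. We show that \eqref{eq:conj} can be refuted without any
knowledge of the structure of the oscillations.

\subsection{Main results}
Our first result is local, so it does not depend on initial or boundary
conditions. We write
\[
W(v)=\frac{Av^{1-\gamma}}{\gamma-1},\qquad q=\frac{Pv}{\gamma-1}-W(v).
\]
Thus $q$ is the \emph{heat}: the internal energy of the gas in excess of its
value on the initial adiabat. It vanishes exactly where $Pv^\gamma=A$.

\begin{theorem}[Equation of state of weak limits]\label{thm:eos}
Consider solutions of \eqref{eq:scheme} on an open rectangle
$\Omega\subset\R_t\times\R_x$, along a sequence $h\to0$, $\tau\to0$, with
$A^h\to A>0$ in $L^1_{\rm loc}$. Assume that
\[
(v^h,u^h,p^h,E^h)\to(v,u,P,\bar E)\quad\text{in }\D'(\Omega),
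\]
with $v\in L^\infty$ and $P\in L^1_{\rm loc}$. Then $v>0$ a.e.,
$\bar E\in L^1_{\rm loc}$, and the energy of the oscillations
$\theta=\bar E-u^2/2-W(v)$ is nonnegative. Moreover, almost everywhere,
\begin{equation}\label{eq:eos}
(P-Av^{-\gamma})\,v=G\,\theta,\qquad\text{with $G(t,x)$ between $2$ and }
\frac{2\gamma}3 .
\end{equation}
In particular $q\ge0$ and, with $E$ given by \eqref{eq:E},
\begin{equation}\label{eq:defect}
E-\bar E=q-\theta\quad\text{lies between}\quad
\frac{3-\gamma}{2\gamma}\,q\quad\text{and}\quad\frac{3-\gamma}2\,q .
\end{equation}
\end{theorem}

The gas law corresponds to $G=\gamma-1$, which is outside the above interval
unless $\gamma=3$. For air, $\gamma=7/5$, the oscillations carry between $1/5$
and $3/7$ of the heat that the limiting pressure requires. Since $Pv^\gamma$
changes when a particle crosses a shock (see Lemma~\ref{lem:jump}),
\eqref{eq:defect} has the following consequence.

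\begin{corollary}[Failure of von Neumann's conjecture]\label{cor:vN}
Let $\gamma\ne3$. If \eqref{eq:conj} holds in $\D'(\Omega)$ for a bounded weak
solution of \eqref{eq:gas}, then $Pv^\gamma=A$ a.e. In particular,
\eqref{eq:conj} fails in every neighborhood of every shock.
\end{corollary}

Here, as above, $\tau\to0$ and $A^h\to A>0$ in $L^1_{\rm loc}$. For colliding
streams, we can exclude all bounded weak solutions, admissible or not. Fix
$\lambda\ge0$, $v_\pm>0$, $A_\pm>0$ and $u_->u_+$. Consider a solution of
\eqref{eq:scheme} for $t\ge0$ and $j\in\Z$, with $h=1$, $\tau=\lambda$, and
\begin{equation}\label{eq:riemann}
(v_j^0,u_j^0,A_j)=\begin{cases}(v_-,u_-,A_-)&\text{if }j<0,\\
(v_+,u_+,A_+)&\text{if }j\ge0.\end{cases}
\end{equation}
The solution with mesh size $h$ and $\tau=\lambda h$ is obtained by dilation,
\begin{equation}\label{eq:dilation}
(v^h,u^h,p^h)(t,x)=(v^1,u^1,p^1)(t/h,x/h).
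\end{equation}
For a Cauchy problem, the weak formulation is always understood to include the
initial data.

\begin{theorem}[Riemann problem]\label{thm:riemann}
Let $\gamma\ne3$.
\begin{enumerate}
\item There is no bounded weak solution of the Riemann problem for
\eqref{eq:gas} such that \eqref{eq:conj} holds in $\D'((0,\infty)\times\R)$.
\item Let $\lambda=0$, and suppose that $u^1$, $v^1$ and $1/v^1$ are bounded.
If $(v^h,u^h,p^h)$ has a weak limit as $h\to0$, then this limit satisfies the
first two equations of \eqref{eq:gas}, but not the third.
\end{enumerate}
\end{theorem}

The second statement is the failure of energy conservation predicted by Lax.
On the circle $\T=\R/\Z$, we can measure this failure without assuming bounds
on the chain. Let $v_0,u_0,A\in L^\infty(\T)$, with $v_0$ and $A$ bounded below
by a positive constant. Take $\tau=0$ and $h=1/N$, and let $v_j(0)$, $u_j(0)$,
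$A_j$ be the cell averages of these functions. Set
\[
\mathcal E_0=\int_0^1\Big(\frac{u_0^2}2+W(v_0)\Big)\dd x .
\]

\begin{theorem}[Energy of the limit of a periodic chain]\label{thm:periodic}
For every $T>0$, the sequence $(v^h,u^h,p^h)$ has limit points in
$\D'((0,T)\times\T)$.
\begin{enumerate}
\item If $(v,u,P)$ is a limit point with $v\in L^\infty$ and $P\in L^1$, then
for a.e.\ $t$,
\[
\int_\T E\,\dd x-\mathcal E_0\quad\text{lies between}\quad
\frac{3-\gamma}{2\gamma}\int_\T q\,\dd x\quad\text{and}\quad
\frac{3-\gamma}2\int_\T q\,\dd x .
\]
\item Suppose that $\gamma\ne3$, that $A$ is constant, and that $(v_0,u_0)$ is
not constant. For every $B>1$, there exists $T>0$ such that no limit point is
a bounded, locally $BV$, weak solution of the Cauchy problem for
\eqref{eq:gas} on $(0,T)\times\T$ with $|u|,v,1/v\le B$.
\end{enumerate}
\end{theorem}

One might still hope that the particle trajectories are correct, the error
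being confined to the pressure or the energy. Our last result rules this out
for a tube closed by a wall at $x=0$, and by a free piston at $x=1$. The piston
has mass $M>0$ and initial velocity $U_0$, and the outside pressure is
$p_*\ge0$. With data on $(0,1)$ as above, the chain is
\begin{equation}\label{eq:piston}
X_0=0,\qquad h\ddot X_j=p_{j-1}-p_j\ \ (0<j<N),\qquad M\ddot X_N=p_{N-1}-p_* .
\end{equation}
Of a solution of the corresponding problem for \eqref{eq:gas}, we use only the
following properties. It is given by $P\in L^\infty$ and a Lipschitz function
$X$ on $[0,T]\times[0,1]$, with $X(t,0)=0$, $v=\d_xX>0$ and $u=\d_tX$. Setting
$\ell(t)=X(t,1)$, we have
\begin{equation}\label{eq:piston-mom}
\iint(u\,\d_t\phi+P\,\d_x\phi)\,\dd x\,\dd t
+\int\big(M\dot\ell\,\d_t\phi-p_*\phi\big)(t,1)\,\dd t=0
\end{equation}
for every Lipschitz function $\phi$ vanishing at $x=0$ and near $t=0,T$.
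Finally, for a.e.\ $t$,
\begin{equation}\label{eq:piston-en}
\int_0^1E\,\dd x+\frac M2\dot\ell^2+p_*\ell
=\mathcal E_0+\frac M2U_0^2+p_*\int_0^1v_0\,\dd x .
\end{equation}

\begin{theorem}[Nonconvergence of the trajectories]\label{thm:piston}
Let $\gamma\ne3$. If $Pv^\gamma\ne A$ on a subset of $(0,T)\times(0,1)$ of
positive measure, then the solutions of \eqref{eq:piston} satisfy
\[
\liminf_{N\to\infty}\ \max_{0\le j\le N}\ \sup_{0\le t\le T}
|X_j(t)-X(t,jh)|>0 .
\]
\end{theorem}

For instance, take $v_0=A=p_*=1$ and $u_0=U_0<0$. For short times, the exact
flow is a single shock leaving the wall. The theorem applies however weak this
shock is, and however small $T$ is.

\begin{remark}[The exponent $\gamma=3$]
When $\gamma=3$, Theorem~\ref{thm:eos} gives $\bar E=E$, so the oscillations do
carry the right amount of heat. What remains of the conjecture in this case
includes the convergence of the energy flux to $Pu$, which we do not decide.
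\end{remark}

\begin{remark}
We do not prove the other half of Lax's conjecture, namely that the whole
family has a weak limit. Nor do we exclude, in
Theorem~\ref{thm:periodic}, limit points of unbounded variation which solve
\eqref{eq:gas} with $Pv^\gamma=A$. For the variant of the scheme in which the
internal energy is updated separately, we obtain a weaker statement, given in
Appendix~\ref{sec:appendix}.
\end{remark}

\subsection{Scheme of the proof}
The starting point is the virial theorem of Clausius, in local form. It shows
that $u^2+pv$ passes to the weak limit. For bounded solutions, this is an
instance of the div-curl lemma of Murat and Tartar \cite{Ta79}. Here the
pressure and the volume are only bounded in $L^1$, and we use instead the
ordering of the particles, which makes the trajectories converge uniformly
(Section~\ref{sec:virial}).

The energy of the oscillations has a kinetic part and a potential part. By the
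virial identity, they contribute to $Pv$ with the respective weights $2$ and
$\gamma-1$. The gas law would thus require all the heat to be potential. In
Section~\ref{sec:eos}, we show by convexity that at least one third of it is
kinetic, and Theorem~\ref{thm:eos} follows. The conclusion that a weak limit
can be a solution only if the oscillations vanish is in the spirit of the work
of Feireisl and Hofmanov\'a \cite{FH20} on the Euler system.

It remains to study solutions of \eqref{eq:gas} without heat. Self-similar ones
contain only rarefaction waves (Section~\ref{sec:riemann}). Periodic ones of
bounded variation cannot last, by an argument of DiPerna
(Section~\ref{sec:periodic}). In Section~\ref{sec:piston}, the motion of the
piston allows us to recover the pressure and the total energy from the
trajectories.

\section{The virial identity}\label{sec:virial}

Let $D_t^\pm$ and $D_x^\pm$ be the forward and backward difference quotients
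with steps $\tau$ and $h$, where $D_t^\pm=\d_t$ if $\tau=0$. The scheme reads
\begin{equation}\label{eq:D}
u^h=D_t^+X^h,\qquad v^h=D_x^+X^h,\qquad D_t^-u^h+D_x^-p^h=0 .
\end{equation}
In this section, we assume the convergence stated in Theorem~\ref{thm:eos}. We
use \eqref{eq:D} and the positivity of $v^h$ and $p^h$, but not the pressure
law.

Nonnegative functions which converge in $\D'$ are bounded in $L^1_{\rm loc}$,
and converge as Radon measures. This applies to $p^h$ and $E^h$. In particular,
$u^h\rightharpoonup u$ weakly in $L^2_{\rm loc}$. From \eqref{eq:D},
\begin{equation}\label{eq:limit}
\d_tv=\d_xu,\qquad\d_tu+\d_xP=0 .
\end{equation}

\subsection{Convergence of the trajectories}

\begin{lemma}[Uniform convergence]\label{lem:uniform}
After adding a constant to each $X^h$, the sequence $X^h$ converges locally
uniformly in $\Omega$ to a continuous function $X$, with $\d_tX=u$ and
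$\d_xX=v$.
\end{lemma}

\begin{proof}
Let $Y^h(t,x)$ be the average of $X^h$ over $[t,t+\tau]\times[x,x+h]$. This
function is continuous, nondecreasing in $x$, and equal to $X^h$ at the grid
points. Its derivatives $\d_tY^h$ and $\d_xY^h$ are local averages of $u^h$ and
$v^h$. They converge to $u$ and $v$ in $\D'$, and $\d_tY^h$ is bounded in
$L^2_{\rm loc}$. After adding constants, $Y^h$ converges in $\D'$ to some $X$
with $\d_tX=u$ and $\d_xX=v$. This function is Lipschitz in $x$, uniformly in
$t$, and continuous in $t$ with values in $L^2_{\rm loc}$. Hence it is
continuous.

Fix $x$, and let $\chi$ be a smooth probability density supported in
$(x,x+\delta)$. The functions $t\mapsto\int Y^h(t,y)\chi(y)\dd y$ are bounded
in $H^1_{\rm loc}$, so they converge locally uniformly. By monotonicity,
\[
Y^h(t,x)\le\int Y^h(t,y)\chi(y)\,\dd y\le X(t,x)+\delta\|v\|_{L^\infty}+o(1),
\]
locally uniformly in $t$. Averaging on the left of $x$ gives the corresponding
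lower bound. Thus $Y^h(\cdot,x)\to X(\cdot,x)$ locally uniformly, for each $x$.
Since $Y^h$ is monotone in $x$ and $X$ is continuous, the convergence is
locally uniform in $(t,x)$. Finally, $X^h(t,x)$ is the value of $Y^h$ at a
point within distance $\tau+h$ of $(t,x)$.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}[Weak continuity of the virial]\label{prop:virial}
We have
\[
(u^h)^2+p^hv^h\to u^2+Pv\quad\text{in }\D'(\Omega).
\]
\end{proposition}

\begin{proof}
The discrete Leibniz rule and \eqref{eq:D} give the exact identity
\[
D_t^-(X^hu^h)+D_x^-(X^hp^h)=(u^h)^2(t-\tau,x)+(p^hv^h)(t,x-h).
\]
By Lemma~\ref{lem:uniform}, $X^hu^h\to Xu$ and $X^hp^h\to XP$ as Radon
measures. The shifts on the right hand side do not affect the limit, since
both terms are bounded in $L^1_{\rm loc}$. Therefore
\[
(u^h)^2+p^hv^h\to\d_t(Xu)+\d_x(XP).
\]
Let the index $\delta$ denote mollification in $(t,x)$. By \eqref{eq:limit},
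\[
\d_t(X_\delta u)+\d_x(X_\delta P)=u_\delta u+v_\delta P .
\]
As $\delta\to0$, we have $X_\delta\to X$ locally uniformly, $u_\delta\to u$ in
$L^2_{\rm loc}$, and $v_\delta\to v$ boundedly almost everywhere. Since
$P\in L^1_{\rm loc}$, we obtain $\d_t(Xu)+\d_x(XP)=u^2+Pv$.
\end{proof}

\section{The equation of state}\label{sec:eos}

\subsection{Kinetic and potential parts of the oscillations}
Along a subsequence, $\frac12|u^h-u|^2$ and $e^h$ converge to nonnegative
measures $\kappa$ and $\bar e$. Then $\bar E=u^2/2+\kappa+\bar e$, and
Proposition~\ref{prop:virial} becomes
\begin{equation}\label{eq:virial}
2\kappa+(\gamma-1)\bar e=Pv .
\end{equation}
Hence $\kappa$, $\bar e$ and $\bar E$ are locally integrable functions, and
\begin{equation}\label{eq:kappa}
E-\bar E=\frac{3-\gamma}{\gamma-1}\,\kappa .
\end{equation}
We now use the pressure law. The next proof only requires that
$A^h=p^h(v^h)^\gamma$ converge to $A$ in $L^1_{\rm loc}(\Omega)$, and remains
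valid if $A^h$ depends on time.

\begin{lemma}[Partition of the energy]\label{lem:partition}
Almost everywhere, $v>0$, and $\omega=\bar e-W(v)$ satisfies
\[
0\le\omega\le2\kappa .
\]
\end{lemma}

\begin{proof}
Let $W^h(r)=A^hr^{1-\gamma}/(\gamma-1)$, so that $e^h=W^h(v^h)$ and
$p^h=-(W^h)'(v^h)$. For every constant $b>0$,
\[
e^h+bv^h\ge\min_{r>0}\big(W^h(r)+br\big)
=\frac\gamma{\gamma-1}(A^h)^{1/\gamma}b^{1-1/\gamma}.
\]
For every constant $s>0$, convexity gives $W^h(s)\ge e^h-p^h(s-v^h)$, that is,
\[
\gamma e^h\le W^h(s)+sp^h .
\]
Both inequalities are linear in the weakly convergent quantities. In the limit,
\begin{equation}\label{eq:dual}
\bar e+bv\ge\frac\gamma{\gamma-1}A^{1/\gamma}b^{1-1/\gamma},\qquad
\gamma\bar e\le W(s)+sP .
\end{equation}
Outside a single null set, \eqref{eq:dual} holds for all rational $b,s>0$,
hence for all $b,s>0$. Letting $b\to\infty$ shows that $v>0$. The choice
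$b=Av^{-\gamma}$ gives $\bar e\ge W(v)$. The choice $s=v$, together with
\eqref{eq:virial}, gives
\[
\gamma\bar e\le W(v)+2\kappa+(\gamma-1)\bar e ,
\]
which is $\omega\le2\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eos}}
We have $\theta=\kappa+\omega\ge0$ and, by \eqref{eq:virial},
\[
(\gamma-1)q=(P-Av^{-\gamma})v=2\kappa+(\gamma-1)\omega .
\]
Where $\theta=0$, these quantities vanish and we take $G=2$. Elsewhere,
\[
G=2+(\gamma-3)\frac\omega\theta,\qquad0\le\frac\omega\theta\le\frac23 ,
\]
by Lemma~\ref{lem:partition}. This proves \eqref{eq:eos}. Since
$q-\theta=(1-\frac{\gamma-1}G)q$, we obtain \eqref{eq:defect}. \qed

\section{The Riemann problem}\label{sec:riemann}

\subsection{Solutions without heat}
In this subsection and in Section~\ref{sec:bv}, we write $p(v)=Av^{-\gamma}$
and $c(v)=\sqrt{-p'(v)}$. Note that $c'<0$. The first lemma is classical.

\begin{lemma}[No jump along an adiabat]\label{lem:jump}
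Consider two states $(v_i,u_i,P_i)$ with $P_i=p(v_i)$, for the same value of
$A$. Suppose that their differences satisfy, for some $(n_t,n_x)\ne(0,0)$,
\[
n_t[v]-n_x[u]=0,\qquad n_t[u]+n_x[P]=0,\qquad n_t[E]+n_x[Pu]=0 .
\]
Then the two states coincide.
\end{lemma}

\begin{proof}
If $n_t=0$, then $[u]=[P]=0$. Otherwise, the first two relations reduce the
third one to $[W]+\frac12(P_1+P_2)[v]=0$, that is,
\[
\int_{v_1}^{v_2}p(r)\,\dd r=\frac{p(v_1)+p(v_2)}2(v_2-v_1).
\]
As $p$ is strictly convex, $v_1=v_2$. The second relation then gives $u_1=u_2$.
\end{proof}

The next argument is of the kind used to study the regularity of self-similar
solutions; see \cite{He90}.

\begin{lemma}[Self-similar solutions]\label{lem:selfsimilar}
Let $(v,u,P)$ be a bounded weak solution of the Riemann problem for
\eqref{eq:gas}, depending only on $\xi=x/t$, and such that $Pv^\gamma=A_\pm$
for $\pm\xi>0$. Then $u_-\le u_+$.
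\end{lemma}

\begin{proof}
Since $P$ is bounded, $v$ is bounded away from zero. In $\D'(\R)$,
\begin{equation}\label{eq:ode}
(u+\xi v)'=v,\qquad(P-\xi u)'=-u,\qquad(Pu-\xi E)'=-E ,
\end{equation}
so the three functions in parentheses are Lipschitz. Any two essential cluster
values of the solution at a point $\xi\ne0$ therefore satisfy the relations of
Lemma~\ref{lem:jump}, with $(n_t,n_x)=(-\xi,1)$. Hence $v$ is continuous on
$\R\setminus\{0\}$, after modification on a null set, and $u$ is continuous on
$\R$.

We work on $(0,\infty)$. The first two equations of \eqref{eq:ode} yield
\[
\big(p(v)+\xi^2v\big)'=2\xi v .
\]
On the open set $O=\{\xi>0:c(v(\xi))\ne\xi\}$, the implicit function theorem
shows that $v$ is $\mathcal C^1$, and then that $v'=0$. No component of $O$ is
of the form $(a,b)$ with $0<a<b<\infty$, for we would have $a=c(v)=b$. As
$c(v)$ is bounded above and below, $(0,\infty)\setminus O$ is empty or a
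compact interval, on which $v=c^{-1}(\xi)$. Thus $v$ is Lipschitz and
nonincreasing on $(0,\infty)$, and constant for large $\xi$. In particular,
$u'=-\xi v'\ge0$.

By symmetry, $u'\ge0$ on $(-\infty,0)$ as well. So $u$ is nondecreasing on
$\R$, and its values near $\pm\infty$ are $u_\pm$ by the initial condition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:riemann}}
By \eqref{eq:dilation}, a limit as $h\to0$ is invariant under dilations, and so
depends only on $x/t$. If \eqref{eq:conj} holds, then $q=0$ by
\eqref{eq:defect}. Lemma~\ref{lem:selfsimilar} gives $u_-\le u_+$, contrary to
our assumption. This proves (1).

In (2), the first two equations pass to the limit by linearity. Suppose that
the third one holds too. The chain satisfies
\[
\d_tE^h+D_x^+Q^h=0,\qquad Q^h(t,x)=p^h(t,x-h)\,u^h(t,x).
\]
Along a subsequence, $E^h\rightharpoonup\bar E$ and $Q^h\rightharpoonup Q$, and
$\kappa,\omega$ are defined as in Section~\ref{sec:eos}. Subtracting the two
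energy equations and using \eqref{eq:kappa}, we get
\begin{equation}\label{eq:kappa-eq}
\frac{3-\gamma}{\gamma-1}\,\d_t\kappa=\d_x(Q-Pu),\qquad\kappa_{\mid t=0}=0 .
\end{equation}
Here $A^h=A$, and $v^h$ stays in a compact subset of $(0,\infty)$. Thus
\[
|p^h-Av^{-\gamma}|^2\le C\big(e^h-W(v)+Av^{-\gamma}(v^h-v)\big),
\]
and the right hand side converges weakly to $C\omega\le2C\kappa$. Now $Q-Pu$ is
the weak limit of
\[
(p^h-Av^{-\gamma})(t,x-h)\,(u^h-u)(t,x).
\]
By Young's inequality, $|Q-Pu|\le C'\kappa$. Testing \eqref{eq:kappa-eq}
against $e^{-|x|}$ and using Gronwall's lemma, we find $\kappa=0$. Then $q=0$
by \eqref{eq:kappa} and \eqref{eq:defect}, and Lemma~\ref{lem:selfsimilar}
gives the same contradiction. \qed

\section{The periodic chain}\label{sec:periodic}

\subsection{The energy of the limit}
The total energy $\int_\T E^h\dd x$ and the total length $L=\int_\T v^h\dd x$
are conserved. Since $W^h(r)\to\infty$ as $r\to0$, the solution is global and
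$v^h$ remains positive. Normalize $X_0(0)=0$. The sequence $y_j=X_j-Ljh$ is
periodic, its oscillation is at most $2L$, and its mean moves with the constant
speed $\int u_0$. So the corresponding step function $y^h$ is bounded on
$[0,T]\times\T$, uniformly in $h$. A summation by parts gives
\[
\frac{\dd}{\dd t}\int_\T y^hu^h\,\dd x
=\int_\T\big((u^h)^2+p^hv^h\big)\dd x-L\int_\T p^h\,\dd x .
\]
Hence $p^h$ is bounded in $L^1((0,T)\times\T)$, as are $v^h$, $u^h$ and $E^h$.
This proves the existence of limit points.

Consider a limit point as in Theorem~\ref{thm:periodic}(1), and extract a
further subsequence so that $E^h$ converges to some $\bar E$.
Theorem~\ref{thm:eos} applies. The initial energies converge to $\mathcal E_0$
by dominated convergence, so $\int_\T\bar E\,\dd x=\mathcal E_0$ for a.e.\ $t$.
Integrating \eqref{eq:defect} in $x$ proves the first part of the theorem.

\subsection{Limits of bounded variation}\label{sec:bv}
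Let $A$ be constant. An entropy pair for the system
\begin{equation}\label{eq:psystem}
\d_tv-\d_xu=0,\qquad\d_tu+\d_xp(v)=0
\end{equation}
is a pair of smooth functions $(\eta,\psi)$ on $(0,\infty)\times\R$ such that
$\d_u\psi=-\d_v\eta$ and $\d_v\psi=-c^2\d_u\eta$. We need the following theorem
of DiPerna \cite{Di83}, whose short proof we include.

\begin{lemma}[DiPerna]\label{lem:diperna}
Let $\nu$ be a compactly supported probability measure on $(0,\infty)\times\R$,
and write $\<f\>=\int f\dd\nu$. If
\begin{equation}\label{eq:tartar}
\<\eta\tilde\psi-\tilde\eta\psi\>=\<\eta\>\<\tilde\psi\>-\<\tilde\eta\>\<\psi\>
\end{equation}
for all entropy pairs $(\eta,\psi)$ and $(\tilde\eta,\tilde\psi)$, then $\nu$
is a Dirac mass.
\end{lemma}

\begin{proof}
Fix $\epsilon=\pm1$, and let $w=u+\epsilon\int_1^vc$ and $\sigma=-\epsilon c$.
If $y''=k^2c^2y$, then $(e^{ku}y(v),-k^{-1}e^{ku}y'(v))$ is an entropy pair.
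The WKB expansion of $y$, carried to second order, provides pairs such that
\[
\eta_k=c^{-1/2}e^{kw}\big(1+\O(|k|^{-1})\big),\qquad
\psi_k=\eta_k\Big(\sigma+\frac{c'}{2kc}+\O(k^{-2})\Big)
\]
on the support of $\nu$, as $k\to\pm\infty$.

Let $w_-$ and $w_+$ be the minimum and maximum of $w$ on this support, and
suppose $w_-<w_+$. Along a sequence $k\to+\infty$, the measures
$\eta_{\pm k}\nu/\<\eta_{\pm k}\>$ converge to probability measures $\mu_\pm$
carried by $\{w=w_\pm\}$. Set $\sigma_\pm=\int\sigma\,\dd\mu_\pm$. By
\eqref{eq:tartar}, every entropy pair satisfies
\[
\int(\psi-\sigma\eta)\,\dd\mu_\pm=\<\psi\>-\sigma_\pm\<\eta\> .
\]
Now apply \eqref{eq:tartar} to the pairs of indices $k$ and $-k$. The left hand
side is bounded, while $\<\eta_k\>\<\eta_{-k}\>\to\infty$. Hence
$\sigma_+=\sigma_-$, and $\psi-\sigma\eta$ has the same integral against
$\mu_+$ and $\mu_-$. For the pair $(\eta_k,\psi_k)$, these two integrals are of
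exact order $e^{kw_+}/k$ and $e^{kw_-}/k$, because $c'<0$. This is a
contradiction. Thus $w$ is constant on the support of $\nu$, for both values of
$\epsilon$.
\end{proof}

We now prove Theorem~\ref{thm:periodic}(2). The use of this lemma to study
large times goes back to Chen and Frid \cite{CF99}. Suppose that a limit point
on $(0,T)\times\T$ is a weak solution with the stated properties. Its total
energy equals $\mathcal E_0$, so $P=p(v)$ by the first part of the theorem. In
particular, $U=(v,u)$ solves \eqref{eq:psystem}.

At $\mathcal H^1$-almost every point of the jump set of $U$, the three
Rankine--Hugoniot relations of \eqref{eq:gas} hold. By Lemma~\ref{lem:jump},
this set is $\mathcal H^1$-negligible. Vol'pert's chain rule
\cite[Theorem~3.96]{AFP} then states that $D(f(U))=\nabla f(U^*)DU$ for every
smooth $f$, where $U^*$ is the approximate limit of $U$. Therefore every
entropy pair satisfies
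\[
\d_t\eta(U)+\d_x\psi(U)=0 .
\]

Take two pairs. The means $m=\int_\T\eta(U)\dd x$ and
$\tilde m=\int_\T\tilde\eta(U)\dd x$ do not depend on time. Let $\Phi(t,\cdot)$
be the primitive of $\eta(U)-m$ with zero mean. It is bounded in terms of $B$
and $\eta$ only, and $\d_t\Phi=-\psi(U)+\int_\T\psi(U)\dd x$. Omitting the
argument $U$, we get
\[
\frac{\dd}{\dd t}\int_\T\Phi\,\tilde\eta\,\dd x
=\int_\T(\eta\tilde\psi-\tilde\eta\psi)\,\dd x
-m\int_\T\tilde\psi\,\dd x+\tilde m\int_\T\psi\,\dd x .
\]
Let $\nu_T$ be the image under $U$ of the normalized Lebesgue measure on
$(0,T)\times\T$. Integrating in time, we see that $\nu_T$ satisfies
\eqref{eq:tartar} up to an error $\O(1/T)$, with a constant depending only on
$B$ and the two pairs.

If such limit points existed for arbitrarily large $T$, a subsequence of the
measures $\nu_T$ would converge to a Dirac mass, by Lemma~\ref{lem:diperna}.
On the other hand, the integrals of $v$, $u$ and $u^2/2+W(v)$ against $\nu_T$
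are $\int v_0$, $\int u_0$ and $\mathcal E_0$. We would obtain
\[
\mathcal E_0=\frac12\Big(\int_\T u_0\,\dd x\Big)^2
+W\Big(\int_\T v_0\,\dd x\Big).
\]
By strict convexity, $(v_0,u_0)$ would be constant. \qed

\section{The piston problem}\label{sec:piston}

We prove Theorem~\ref{thm:piston} by contradiction. Suppose that the
trajectories converge uniformly along a subsequence, and set $\ell^h=X_N$. The
system \eqref{eq:piston} conserves
\begin{equation}\label{eq:piston-energy-h}
\int_0^1E^h\,\dd x+\frac M2(\dot\ell^h)^2+p_*\ell^h ,
\end{equation}
and this constant converges to the right hand side of \eqref{eq:piston-en}.
Hence $u^h\rightharpoonup u$ weakly in $L^2$, and $\dot\ell^h$ is bounded. Also
$v^h\to v$ in $\D'$. The functions $M\ell^h+p_*t^2/2$ are convex and converge
uniformly, so $\dot\ell^h\to\dot\ell$ almost everywhere.

\subsection{Convergence of the pressure}
Let $\zeta\in\mathcal C_c^\infty((0,T)\times(0,1))$ and
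$\phi(t,x)=\int_0^x\zeta(t,y)\dd y$. Multiply the $j$-th equation of
\eqref{eq:piston} by $\phi(t,jh)$, sum over $j$ and integrate in time:
\[
\iint p^h\zeta\,\dd x\,\dd t=-\int h\sum_{0<j<N}u_j\,\d_t\phi(t,jh)\,\dd t
-\int\big(M\dot\ell^h\,\d_t\phi-p_*\phi\big)(t,1)\,\dd t .
\]
By \eqref{eq:piston-mom}, the right hand side converges to $\iint P\zeta$. Thus
$p^h\to P$ in $\D'$. After a further extraction, $E^h\to\bar E$ in $\D'$, and
Theorem~\ref{thm:eos} applies on $(0,T)\times(0,1)$.

\subsection{Conclusion}
We must check that no energy concentrates at the ends of the tube. Let
$F^h=(u^h)^2+p^hv^h$ and $F=u^2+Pv$. From \eqref{eq:piston},
\[
\frac{\dd}{\dd t}\Big(\int_0^1X^hu^h\,\dd x+M\ell^h\dot\ell^h\Big)
=\int_0^1F^h\,\dd x+M(\dot\ell^h)^2-p_*\ell^h .
\]
The same identity holds without the index $h$, as we see by taking
$\phi=\chi(t)X$ in \eqref{eq:piston-mom}, with
$\chi\in\mathcal C_c^\infty(0,T)$. All the terms other than $\int F^h\dd x$
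pass to the limit, so
\[
\iint\chi F^h\,\dd x\,\dd t\to\iint\chi F\,\dd x\,\dd t .
\]
By Proposition~\ref{prop:virial}, $F^h\to F$ in $\D'((0,T)\times(0,1))$. Since
$F^h\ge0$, we infer, for $\chi\ge0$,
\[
\lim_{\delta\to0}\limsup_{h\to0}
\iint_{x\notin(\delta,1-\delta)}\chi F^h\,\dd x\,\dd t=0 .
\]
The same holds for $E^h$, because $0\le E^h\le CF^h$. Therefore
$\int_0^1E^h\dd x\to\int_0^1\bar E\,\dd x$ in $\D'(0,T)$. Comparing
\eqref{eq:piston-energy-h} with \eqref{eq:piston-en}, we get
\[
\int_0^1(E-\bar E)\,\dd x=0\quad\text{for a.e.\ }t .
\]
As $\gamma\ne3$, \eqref{eq:defect} gives $q=0$, that is, $Pv^\gamma=A$ almost
everywhere. This contradicts the assumption of the theorem. \qed

\appendix

\section{The scheme with an energy equation}\label{sec:appendix}

In the scheme of von Neumann and Richtmyer without artificial viscosity (see
\cite{vNR50,HL91}), the relation $p=Av^{-\gamma}$ is replaced by an equation
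for the internal energy. We take it in the centered form
\begin{equation}\label{eq:vNR}
e_j^{n+1}-e_j^n+\frac{p_j^{n+1}+p_j^n}2\,(v_j^{n+1}-v_j^n)=0,\qquad
p_j^n=(\gamma-1)\frac{e_j^n}{v_j^n}.
\end{equation}
On $\T$, the quantity
\[
H^n=h\sum_j\Big(e_j^n+\frac12u_j^nu_j^{n-1}\Big)
\]
does not depend on $n$, an observation going back to Trulio and Trigger
\cite{TT61}. Indeed, \eqref{eq:D} and a summation by parts give
\[
\sum_ju_j^n(u_j^{n+1}-u_j^{n-1})=\sum_j(p_j^{n+1}+p_j^n)(v_j^{n+1}-v_j^n).
\]

\begin{proposition}\label{prop:vNR}
Let $1<\gamma<3$. Consider periodic solutions of \eqref{eq:D}, \eqref{eq:vNR}
on $[0,T]$, with $h,\tau\to0$, such that $v^h,p^h>0$ and
$u^h,v^h,1/v^h,p^h,1/p^h$ are uniformly bounded. Assume that
$H^n\to\mathcal E_0$ and $(v^h,u^h,p^h)\rightharpoonup(v,u,P)$.
\begin{enumerate}
\item We have $\int_\T E\,\dd x\ge\mathcal E_0$ for a.e.\ $t$. If equality
holds for a.e.\ $t$, then $u^h\to u$ strongly in $L^2((0,T)\times\T)$.
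\item If moreover $\tau=\O(h^{3/2})$ and $p^h(v^h)^\gamma\to A$ in $L^1(\T)$ at
$t=0$, then equality for a.e.\ $t$ implies $Pv^\gamma=A$.
\end{enumerate}
\end{proposition}

Thus, at any Courant number, oscillations of the velocity which persist in the
limit are incompatible with the conservation of energy. At fixed Courant
number, we do not prove that they persist.

\begin{proof}
Identity \eqref{eq:kappa} does not use the pressure law. Along a subsequence,
let $d\ge0$ be the weak limit of $\frac14|u^h(t,x)-u^h(t-\tau,x)|^2$. Passing
to the limit in $H^n$ gives $\int_\T(\bar E-d)\dd x=\mathcal E_0$, and so
\[
\int_\T E\,\dd x-\mathcal E_0
=\int_\T\Big(\frac{3-\gamma}{\gamma-1}\,\kappa+d\Big)\dd x .
\]
This proves (1). For (2), let $z=(v_j^{n+1}-v_j^n)/(v_j^{n+1}+v_j^n)$, so that
$|z|\le C\frac\tau h|u_{j+1}^n-u_j^n|\to0$. Equation \eqref{eq:vNR} reads
\[
\frac{p_j^{n+1}}{p_j^n}=\frac{1-\gamma z}{1+\gamma z},\qquad\text{while}\qquad
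\frac{v_j^{n+1}}{v_j^n}=\frac{1+z}{1-z}.
\]
Hence $A^h=p^h(v^h)^\gamma$ changes by $\O(|z|^3)$ at each step, and
\[
\|A^h(t)-A^h(0)\|_{L^1(\T)}\le C\,\frac{\tau^2}{h^3}
\int_0^T\!\!\int_\T|u^h(s,x+h)-u^h(s,x)|^3\,\dd x\,\dd s .
\]
The right hand side tends to zero, since $u^h$ is bounded and converges
strongly. Lemma~\ref{lem:partition} therefore applies. As $\kappa=0$, it gives
$\omega=0$, and \eqref{eq:virial} yields $Pv^\gamma=A$.
\end{proof}

\end{document}
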